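\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\Norm}{N}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bc}{\mathbf{c}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

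\begin{document}

\title{Genera of curves attaining the Drinfeld--Vl\u{a}du\c{t} bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a square prime power. We show that, for at least $X/(\log X)^{o(1)}$ integers $g\le X$, there is a curve of genus $g$ over $\FF_q$ with at least $(\sqrt q-1)(g-1)$ rational points. Earlier constructions give $X/(\log X)^{1-o(1)}$ such genera. Our curves are reductions of Shimura curves whose number of elliptic points can be prescribed while their area stays fixed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $q$ be a square prime power, and let $N_q(g)$ be the largest number of rational points on a curve of genus $g$ over $\FF_q$. The Drinfeld--Vl\u{a}du\c{t} bound \cite{DV} states that
\begin{equation}\label{eq:DV}
N_q(g)\le(\sqrt q-1+o(1))g,\qquad g\to\infty.
\end{equation}
Ihara \cite{Iha81} showed that it is attained for infinitely many $g$ (see also \cite{TVZ}). Is it attained along all genera, so that $N_q(g)/g\to\sqrt q-1$? We do not settle this question, but we prove that the bound is attained on a set of genera whose density decays more slowly than any power of the logarithm.

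\begin{theorem}\label{thm:points}
Let $q$ be a square prime power. There exists $c_q>0$ such that, for all sufficiently large $X$,
\begin{multline*}
\#\{g\le X: N_q(g)\ge(\sqrt q-1)(g-1)\}\\
\ge X\exp\bigl(-c_q(\log\log X\cdot\log\log\log X)^{2/3}\bigr).
\end{multline*}
\end{theorem}

Together with \eqref{eq:DV}, this has the following consequence.

\begin{corollary}
There is a set of positive integers, with $X/(\log X)^{o(1)}$ elements up to $X$, along which $N_q(g)/g$ tends to $\sqrt q-1$.
\end{corollary}

We obtain Theorem \ref{thm:points} by counting genera of Shimura curves. Let $F$ be a totally real field of odd degree $n\ge3$, with ring of integers $\fo$, and let $\fl$ be a prime of $F$. Let $D$ be a quaternion algebra over $F$ which is ramified at $n-1$ real places and nowhere else. We fix a maximal order $\OO\subset D$ and isomorphisms $\OO_\fp\cong M_2(\fo_\fp)$ for all primes $\fp$. The classes of elements of totally positive reduced norm form a subgroup $G^+\subset D^*/F^*$, which acts on the upper half plane $\HH$.

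\begin{definition}
A \emph{congruence group} is a group $\Gamma=G^+\cap U$, where $U=\PGL_2(\fo_\fl)\times U^\fl$ is a compact open subgroup of $\PGL_2$ of the finite adeles of $F$. Its \emph{genus} and \emph{area} are those of the compact orbifold $\Gamma\backslash\HH$. We write $\cG$ for the set of genera of congruence groups.
\end{definition}

\begin{theorem}\label{thm:genera}
There exists $c=c(F,\fl)>0$ such that, for all sufficiently large $X$,
\[
\#\{g\in\cG:g\le X\}\ge X\exp\bigl(-c(\log\log X\cdot\log\log\log X)^{2/3}\bigr).
\]
\end{theorem}

The reason for this abundance is that a single area can account for many genera.

\begin{theorem}\label{thm:area}
There is a sequence of real numbers $V\to\infty$ such that the congruence groups of area $V$ have at least $V^{1/2-o(1)}$ different genera.
\end{theorem}

The problem of bounding $N_q(g)$ from below for all $g$ was raised by Serre \cite{Ser}. Elkies, Howe, Kresch, Poonen, Wetherell and Zieve \cite{EHKPWZ} proved that $\liminf N_q(g)/g>0$ over every finite field. For square $q$ they use double covers of Shimura curves, and their constant is slightly less than $(\sqrt q-1)/2$.

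The curves known to attain \eqref{eq:DV} itself have much sparser genera. The Shimura curves of prime level in \cite[\S3.3]{EHKPWZ} give $\gg X/\log X$ genera up to $X$. When $q=p^2$ one may also use $X_0(N)$, and this led Csirik, Wetherell and Zieve \cite{CWZ} to ask whether the curves $X_0(N)$ take every large genus. They showed that the number of their genera up to $X$ is $O(X/(\log X)^{1/4})$, and that it is
\[
\gg\frac{X}{\log X}\exp\bigl(a(\log\log\log X)^2\bigr)
\]
for some $a>0$. See \cite{BL} for recent work on such value sets. We know of no published lower bound for the count in Theorem \ref{thm:points} which is better than $X/(\log X)^{1-o(1)}$. Theorem \ref{thm:points} lowers the exponent of the logarithm from $1$ to the optimal value $0$, and by the upper bound just quoted the curves $X_0(N)$ cannot achieve this.

Our method does not give a set of positive density. The obstruction is explained in Remark \ref{rem:limit}.

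\subsection{Methodology and structure of the paper}
The genus of a congruence group is determined by its area and its elliptic points. The areas that we use are multiples of products of shifted primes, and we fill the gaps between them by varying the number of elliptic points.

In \S\ref{sec:shimura} we collect the facts that we need about Shimura curves and class numbers.

In \S\ref{sec:main} we prove Theorem \ref{thm:main}, on which the other results rest. We begin with a group containing Atkin--Lehner involutions of $K$ types, whose numbers of elliptic points $h_1,\dots,h_K$ grow geometrically. These are essentially class numbers, and only their sizes matter. We then construct subgroups, all of the same index, whose number of elliptic points is proportional to $c_1h_1+\dots+c_Kh_K$, with freely chosen digits $c_j$. The subgroups come from linear subspaces of an elementary abelian section of a congruence quotient, as in Lubotzky's work on subgroup growth \cite{Lub}. The new point is that the elliptic points can be read off from the subspace. An element of a Klein four-group is an involution exactly when one of its two coordinates is non-zero, so each auxiliary prime imposes a logical clause, and a short list of clauses can store many digits.

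In \S\ref{sec:proofs} we show that the available areas are well spread, by a second moment argument of the kind introduced by Romanoff \cite{Rom}, and deduce the theorems above.

\subsection{Notation and conventions}
Curves over finite fields are smooth, projective and geometrically irreducible. Implied constants may depend on $F$, $D$, $\OO$ and $\fl$, and on nothing else. We use the following notation:

\medskip
\begin{tabular}{ll}
$\FF_\fp$, $\Norm\fp$ & the residue field and the norm of a prime $\fp$ of $F$\\
$\OO_\fN$ & the elements of $\OO$ which are upper triangular modulo $\fN$\\
$\OO_\fN^1$ & the elements of $\OO_\fN$ of reduced norm $1$\\
$A$ & the area of $\OO^1\backslash\HH$, divided by $2\pi$\\
$h(E)$ & the class number of a number field $E$\\
$\tau_j$ & the $j$-fold divisor function, with $\tau=\tau_2$.
\end{tabular}

\section{Shimura curves}\label{sec:shimura}

The link with finite fields is Ihara's theorem. As our groups have torsion and are not contained in $\OO^1/\{\pm1\}$, we recall how the form we need follows from the standard one.

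\begin{proposition}[Ihara]\label{prop:ihara}
Let $\ell=\Norm\fl$. If $g\in\cG$, then $N_{\ell^2}(g)\ge(\ell-1)(g-1)$.
\end{proposition}

\begin{proof}
We use the following facts \cite{Car,Iha81,Iha99,Mor}. Let $U'=\GL_2(\fo_\fl)\times U'^{\fl}$ be a compact open subgroup of the finite ideles of $D$, with $U'^\fl$ sufficiently small. The Shimura curve of level $U'$ has a smooth projective model $M'$ over $\fo_\fl$, on which the normaliser of $U'$ acts. A geometric component of genus $g'$ of the special fibre has $(\ell-1)(g'-1)>0$ supersingular points. On these points the Frobenius of $\FF_{\ell^2}$ acts as a central idele.

Now let $g$ be the genus of $G^+\cap U$, and let $\widetilde U$ be the preimage of $U$ in the finite ideles of $D$. Choose $U'$ as above and normal in $\widetilde U$. The quotient $M$ of $M'$ by the finite group $\widetilde U/F^*U'$ is smooth and projective over $\fo_\fl$ \cite[Notes on Chapters 8 and 10]{KM}, and $(G^+\cap U)\backslash\HH$ is a geometric component of its generic fibre. Hence its special fibre has a geometric component $C$ of genus $g$.

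Choose a component of $M'$ above it, of genus $g'$ and degree $m$, say. The Riemann--Hurwitz formula in characteristic zero gives $g'-1\ge m(g-1)$. The supersingular points therefore have at least $(\ell-1)(g-1)$ images on $C$, and at least one. These images are $\FF_{\ell^2}$-rational because $\widetilde U$ contains the centre. In particular $C$ is defined over $\FF_{\ell^2}$.
\end{proof}

\begin{lemma}\label{lem:eichler}
Let $\fN$ be a squarefree ideal prime to $2$, and let $d\in\fo$ be a totally positive non-unit dividing $\fN$. Suppose that $-d$ is a square modulo each of the $\omega$ primes dividing $d^{-1}\fN$. Then the number of $\OO_\fN^1$-conjugacy classes of elements $\alpha\in\OO_\fN$ with $\alpha^2=-d$ is $\asymp2^\omega h(F(\sqrt{-d}))$.
\end{lemma}

\begin{proof}
The field $E=F(\sqrt{-d})$ is totally imaginary, so it embeds in $D$. Each $\alpha$ corresponds to an optimal embedding into $\OO_\fN$ of a unique order $\mathfrak{r}\supset\fo[\sqrt{-d}]$ of $E$. The conductor of $\mathfrak{r}$ divides $2$, so there are $O(1)$ such orders, and each has class number $h(\mathfrak{r})\asymp h(E)$.

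As $E/F$ is ramified at a finite prime, there is no selectivity. Eichler's formula \cite[Chapters 30 and 31]{Voi} then says that the number of $\OO_\fN^*$-classes of optimal embeddings of $\mathfrak{r}$ is $h(\mathfrak{r})\prod_\fp m_\fp$, divided by a ray class number depending only on $D$. Here $m_\fp=2$ if $\fp\mid\fN$ splits in $E$, while $m_\fp=1$ if $\fp\mid\fN$ ramifies in $E$ or if $\fp\nmid\fN$. Thus $\prod_\fp m_\fp=2^\omega$. Finally, $\fo^*\OO_\fN^1$ has index at most $2^n$ in $\OO_\fN^*$.
\end{proof}

\begin{lemma}\label{lem:class}
Let $W\ge3$. With at most one exception, every totally imaginary quadratic extension $E/F$ whose relative discriminant $\mathfrak{d}$ has norm at most $W$ satisfies
\[
\frac{\sqrt{\Norm\mathfrak{d}}}{\log W}\ll h(E)\ll\sqrt{\Norm\mathfrak{d}}\,\log W.
\]
\end{lemma}

\begin{proof}
The regulator and the number of roots of unity of $E$ are $\asymp1$. So $h(E)\asymp\kappa_E\sqrt{\Norm\mathfrak{d}}$, where $\kappa_E$ is the residue of $\zeta_E(s)=\zeta_F(s)L(s,\chi_E)$ at $1$. The upper bound follows from the standard estimate $L(1,\chi_E)\ll\log W$.

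For the lower bound, let $c>0$ be a small constant and put $J=[1-c/\log W,1)$. Then $\zeta_F$ has no zero in $J$. If $L(s,\chi_E)$ has none either, then $\kappa_E\gg1/\log W$ by \cite[Lemma 4]{Sta}. By \cite[Lemma 3]{Sta}, the zeta function of a number field of discriminant $\Delta\neq1$ has at most one zero in $[1-1/(4\log|\Delta|),1)$, counted with multiplicity. Applying this to the compositum of two of our fields shows that at most one $L(s,\chi_E)$ vanishes somewhere in $J$.
\end{proof}

\section{Subgroups with prescribed elliptic points}\label{sec:main}

\subsection{Statement of the result}\label{sec:statement}
Throughout, $k$ is a sufficiently large integer, and
\begin{equation}\label{eq:parameters}
K=\Bigl\lfloor\frac{k}{\log k}\Bigr\rfloor,\quad B=2^{k^2},\quad Q=2^kB,\quad Y=Q^{2K},\quad R=Q^{K+1}.
\end{equation}
We also put $t=Kk+K+6k-3$.

We first choose a set $S=S_1\cup S_2$ of auxiliary primes of $F$. For $1\le i<k$, Linnik's theorem gives a rational prime of size $2^{O(k)}$ which is congruent to $1+2^{k+i}$ modulo $2^{k+i+1}$. These $k-1$ primes are distinct, and $S_1$ consists of one prime of $F$ above each of them. The set $S_2$ consists of the first $t$ primes of $F$, ordered by norm, which differ from $\fl$ and have residue characteristic greater than $2n+1$. Their norms are $O(t^2)$. Hence $S_1$ and $S_2$ are disjoint, $\fl\notin S$, and
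\begin{equation}\label{eq:S}
\prod_{\fs\in S}\Norm\fs=2^{O(k^2)}.
\end{equation}
Only finitely many classes in $F^*/F^{*2}$ have even valuation everywhere, and a non-square in $F$ remains a non-square in infinitely many completions. As $k$ is large, we therefore have the following property.
\begin{itemize}
\item[$(*)$] An element of $F^*$ which has even valuation everywhere, and is a square in $F_\fs$ for all $\fs\in S$, is a square in $F$.
\end{itemize}

Next we describe the primes which will vary. Let $\cP$ be the set of rational primes $r\equiv1\bmod4$ which split completely in the narrow Hilbert class field of $F$. It has positive density by the Chebotarev density theorem. For each $r\in\cP$, fix a totally positive element $\pi_r\in\fo$ of norm $r$.

Let $d$ be a non-empty product of at most $2K$ distinct elements $\pi_r$ with $Q<r\le2Q$. The relative discriminant of $F(\sqrt{-d})$ is $d$ times a divisor of $4$. We apply Lemma \ref{lem:class} with $W=4^{n+K}Y$. If the exceptional field comes from such a $d$, we delete one of the primes $r$ occurring in $d$. This leaves a set $\cP_k\subset\cP\cap(Q,2Q]$ of size $\gg Q/\log Q$ such that
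\begin{equation}\label{eq:class}
h(F(\sqrt{-d}))=Q^j2^{O(K)}
\end{equation}
whenever $1\le j\le K$ and $d$ is a product of $2j$ distinct $\pi_r$ with $r\in\cP_k$. Here we used $\log W\ll k^3\le2^K$.

\begin{definition}\label{def:chain}
A \emph{chain} is a tuple $\br=(r_1,r_1',\dots,r_K,r_K')$ of distinct elements of $\cP_k$ such that, for each $j$, the element $\delta_j=\pi_{r_j}\pi_{r_j'}$ is a square modulo every prime in $S$, and modulo $\pi_{r_i}$ and $\pi_{r_i'}$ for every $i>j$. It is \emph{compatible} with a prime $P\in\cP$, $P>2Q$, if every $\delta_j$ is also a square modulo $\pi_P$. We put
\[
m(\br)=\prod_{j=1}^K(r_j+1)(r_j'+1),
\]
so that $Y\le m(\br)\le9^KY$.
\end{definition}

\begin{theorem}\label{thm:main}
There is a positive real number $\lambda=2^{O(k^2)}$, independent of $\br$ and $P$, with the following property. If the chain $\br$ is compatible with $P$, then at least $B^K$ integers $g\in\cG$ satisfy
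\[
m(\br)(P+1)-R<\frac{2g-2}{\lambda}\le m(\br)(P+1).
\]
\end{theorem}

We prove this in the next three subsections.

\subsection{A family of finite $2$-groups}
Let $\Delta$ be the dihedral group of order $2^{k+1}$, and put
\[
\Lambda=\FF_2^K\times\Delta^{k-1}\times(\FF_2^2)^t.
\]
We call the component in $\FF_2^K$ of an element of $\Lambda$ its \emph{type}. We call the element \emph{full} if each of its other $k-1+t$ components has order exactly $2$. For $1\le j\le K$, let $\epsilon_j=(1,\dots,1,0,\dots,0)\in\FF_2^K$, with $j$ ones.

\begin{lemma}\label{lem:code}
For every $\bc=(c_1,\dots,c_K)\in\{0,\dots,B-1\}^K$ there is a subgroup $H_\bc\subset\Lambda$, of order independent of $\bc$, which has exactly $c_j$ full elements of type $\epsilon_j$ for each $j$, and no full elements of any other type.
\end{lemma}

\begin{proof}
Expand the $c_j$ in binary as
\[
c_j=\sum_{0\le a,b<k}T(j,a,b)2^{ka+b},\qquad T(j,a,b)\in\{0,1\}.
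\]
Let $\Lambda_0=\FF_2^K\times\Delta^{k-1}\times\FF_2^{2(k-1)}\times\FF_2^{Kk}$. We denote its coordinates by
\[
x_j\in\FF_2,\qquad\sigma_i\in\Delta,\qquad z_i,f_i\in\FF_2,\qquad u_{j,a}\in\FF_2,
\]
where $1\le j\le K$, $1\le i<k$ and $0\le a<k$. Let $y_i\in\FF_2$ be $0$ if $\sigma_i$ is a rotation and $1$ if it is a reflection. Put $x_{K+1}=y_k=z_k=0$ and $y_0=z_0=x_1$, and define
\[
\xi_j=x_j+x_{j+1},\qquad\eta_a=y_a+y_{a+1},\qquad\zeta_b=z_b+z_{b+1}.
\]
Any linear form in the $x$, $y$, $z$, $f$ and $u$ is a homomorphism $\Lambda_0\to\FF_2$. For two such forms we write $L\Rightarrow L'$ for the pair $(L+x_1,L')$. When $x_1=1$, this pair vanishes precisely if $L=1$ and $L'=0$.

Consider the following pairs of forms.
\begin{enumerate}
\item $(x_1,x_1)$.
\item $x_{j+1}\Rightarrow x_j$ for $1\le j<K$; and $y_i\Rightarrow y_{i-1}$ and $z_i\Rightarrow z_{i-1}$ for $1\le i<k$.
\item $(z_i,f_i)$ for $1\le i<k$.
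\item $u_{j,a}\Rightarrow\xi_j$ for $1\le j\le K$ and $0\le a<k$.
\item $\eta_a\Rightarrow\sum_ju_{j,a}$ and $\sum_ju_{j,a}\Rightarrow\eta_a$ for $0\le a<k$.
\item $\zeta_b\Rightarrow\sum_{j,a}T(j,a,b)u_{j,a}$ for $0\le b<k$.
\end{enumerate}
There are $t$ pairs in all. Together with $x$ and $\sigma$, they define a homomorphism $\Lambda_0\to\Lambda$. It is injective, because (3) and (4) recover $z$, $f$ and $u$. Let $H_\bc$ be its image.

An element of $\Lambda_0$ has full image if and only if every $\sigma_i$ is an involution and none of the pairs vanishes. By (1) we must have $x_1=1$. Then (2) says that each of the sequences $x$, $y$, $z$ consists of ones followed by zeros. So $x=\epsilon_j$ for some $j$, and there are unique $a$ and $b$ with $\eta_a=\zeta_b=1$. Exactly $a$ of $y_1,\dots,y_{k-1}$ and exactly $b$ of $z_1,\dots,z_{k-1}$ equal $1$.

Fix $(j,a,b)$. The group $\Delta$ has $2^k$ reflections and one rotation of order $2$, so there are $2^{ka}$ choices for $\sigma$. By (3) there are $2^b$ choices for $f$. Conditions (4) and (5) hold if and only if $u_{j,a}=1$ and all other coordinates of $u$ vanish. Then (6) holds if and only if $T(j,a,b)=1$. Summing over $a$ and $b$ gives $c_j$ full elements of type $\epsilon_j$.
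\end{proof}

For an odd prime $s$, the group $\PSL_2(\FF_s)$ contains a Klein four-group and a dihedral group of order $s-1$. We may therefore embed $\Delta$ in $\PSL_2(\FF_\fs)$ for each $\fs\in S_1$, and $\FF_2^2$ in $\PSL_2(\FF_\fs)$ for each $\fs\in S_2$. In this way we regard $\Lambda$ as a subgroup of
\[
\Omega=\FF_2^K\times\prod_{\fs\in S}\PSL_2(\FF_\fs).
\]
The index $v=[\Omega:H_\bc]$ does not depend on $\bc$, and $v=2^{O(k^2)}$ by \eqref{eq:S}.

\subsection{A group with Atkin--Lehner involutions}
Fix a chain $\br$ compatible with $P$. Put $d_j=\delta_1\cdots\delta_j$ and $\fN=d_K\pi_P\fo$. For a prime $\fp$, let $I_\fp\subset\PGL_2(\fo_\fp)$ be the group of matrices which are upper triangular modulo $\fp$. It has index $2$ in its normaliser $I_\fp'$ in $\PGL_2(F_\fp)$. The other coset is that of $\left(\begin{smallmatrix}0&1\\ \pi&0\end{smallmatrix}\right)$, for a uniformiser $\pi$.

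Let $U$ be the compact open group of those $(\gamma_\fp)_\fp$ satisfying the following conditions.
\begin{itemize}
\item For each $j$, we have $\gamma_\fp\in I_\fp'$ at both primes $\fp\mid\delta_j$, and the two classes in $I_\fp'/I_\fp=\FF_2$ are equal. We call their common value $x_j$.
\item At $\fp=\pi_P\fo$, we have $\gamma_\fp\in I_\fp$.
\item At every other prime, $\gamma_\fp\in\PGL_2(\fo_\fp)$. If $\fp\in S$, then moreover the determinant of $\gamma_\fp$ is a square.
\end{itemize}
The vector $x=(x_j)$ and the reductions at the primes in $S$ define a continuous homomorphism $\rho:U\to\Omega$. We again call $x$ the type. Let $\Gamma=G^+\cap U$.

An element of $G^+$ of finite order $m$ has $\cos(2\pi/m)\in F$. So $m=O(1)$, and the prime factors of $m$ are at most $2n+1$. The stabiliser $\Gamma_w$ of a point $w\in\HH$ is finite and cyclic, so it contains at most one involution. Define
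\[
h_j=\sum_w\frac{2}{|\Gamma_w|},
\]
where $w$ runs over the points of $\Gamma\backslash\HH$ whose stabiliser contains an involution of type $\epsilon_j$.

\begin{lemma}\label{lem:Gamma}
We have $h_j=Q^j2^{O(K)}$ for $1\le j\le K$. The map $\rho:\Gamma\to\Omega$ is surjective, and $\Gamma$ has area $2\pi\cdot2^{-K}A\,m(\br)(P+1)$.
\end{lemma}

\begin{proof}
Let $\alpha\in D^*$ represent an element of $\Gamma$ of type $x$, and put $d=\prod_{x_j=1}\delta_j$. Then $\nrd(\alpha)/d$ has even valuation everywhere, and it is a square at each prime in $S$ by Definition \ref{def:chain}. By $(*)$ we may scale $\alpha$ so that $\nrd(\alpha)=d$. This determines $\alpha$ up to sign, and the local conditions then show that $\alpha\in\OO_\fN$. In particular, the elements of type $0$ form the group $\OO_\fN^1/\{\pm1\}$. An involution has trace zero, so an involution of type $\epsilon_j$ is represented by some $\alpha\in\OO_\fN$ with $\alpha^2=-d_j$.

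Conversely, consider any such $\alpha$. At a prime dividing $d_j$, write $\alpha=\left(\begin{smallmatrix}a&b\\ \pi c&-a\end{smallmatrix}\right)$. Since $a^2+\pi bc$ has valuation $1$, we find that $\pi\mid a$ and that $b,c$ are units. Thus $\alpha$ lies in the non-trivial coset of $I_\fp$ in $I_\fp'$. At the other primes $\alpha$ is a unit of the local order, and its determinant $d_j$ is a square at the primes in $S$. So $\alpha$ defines an involution of type $\epsilon_j$ in $\Gamma$.

The primes dividing $d_j^{-1}\fN$ have norm congruent to $1$ modulo $4$, and $d_j$ is a square modulo each of them. Hence Lemma \ref{lem:eichler} applies with $d=d_j$. As $\OO_\fN^1/\{\pm1\}$ has index at most $2^K$ in $\Gamma$, it shows that $h_j=2^{O(K)}h(F(\sqrt{-d_j}))$. The first claim now follows from \eqref{eq:class}.

In particular every type $\epsilon_j$ occurs, so $x:\Gamma\to\FF_2^K$ is surjective. By strong approximation, $\OO_\fN^1$ surjects onto $\prod_{\fs\in S}\PSL_2(\FF_\fs)$ and has index $m(\br)(P+1)$ in $\OO^1$. This proves the other two claims.
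\end{proof}

\subsection{The genus formula}
Let $\Gamma_\bc=G^+\cap\rho^{-1}(H_\bc)$. This is a congruence group, of index $v$ in $\Gamma$. Let $\iota$ be the product over $\fs\in S$ of the number of involutions in $\PSL_2(\FF_\fs)$.

\begin{proposition}\label{prop:genus}
The genus $g_\bc$ of $\Gamma_\bc$ satisfies
\[
2g_\bc-2=v\Bigl(2^{-K}A\,m(\br)(P+1)-\frac1{2\iota}\sum_{j=1}^Kc_jh_j\Bigr).
\]
\end{proposition}

\begin{proof}
Let $\fs\in S$ have residue characteristic $s$. The kernel of reduction modulo $\fs$ is a pro-$s$ group and $s>2n+1$, so reduction is injective on finite subgroups of $\Gamma$. Taking $\fs\in S_2$, we see that every elliptic point of $\Gamma_\bc$ has order $2$. If there are $e$ of them, then the Gauss--Bonnet formula and Lemma \ref{lem:Gamma} give
\[
2g_\bc-2+e/2=v\,2^{-K}A\,m(\br)(P+1).
\]

The points of $\Gamma_\bc\backslash\HH$ above $w\in\Gamma\backslash\HH$ correspond to the orbits of $\Gamma_w$ on $H_\bc\backslash\Omega$. None is elliptic unless $\Gamma_w$ contains an involution $\gamma$. In that case the elliptic ones correspond to the orbits consisting of fixed points of $\rho(\gamma)$, and each such orbit has $|\Gamma_w|/2$ elements.

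The number of fixed points of $\rho(\gamma)$ is $v|C\cap H_\bc|/|C|$, where $C$ is its conjugacy class in $\Omega$. The reduction of $\gamma$ modulo each $\fs\in S$ is an involution, and all involutions in $\PSL_2(\FF_\fs)$ are conjugate. So $|C|=\iota$, and $C\cap H_\bc$ is the set of full elements of $H_\bc$ with the same type as $\gamma$. Lemma \ref{lem:code} now gives $e=(v/\iota)\sum_jc_jh_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\lambda=2^{-K}Av$. Since $Q=2^kB$ and $K=o(k)$, Lemma \ref{lem:Gamma} shows that $h_{j+1}\ge Bh_j$ for $1\le j<K$. Therefore $(B-1)(h_1+\dots+h_j)<h_{j+1}$, and the $B^K$ sums $\sum_jc_jh_j$ are distinct and less than $Bh_K$. By Proposition \ref{prop:genus} the genera $g_\bc$ are distinct, and
\[
0\le m(\br)(P+1)-\frac{2g_\bc-2}{\lambda}\le\frac{2^KBh_K}{2\iota A}\le2^{O(K)}BQ^K<R.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:limit}
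The central subgroup $(\FF_2^2)^t$ of $\Lambda$ meets $H_\bc$ in a subspace of dimension $Kk+2k-2\le t$. Hence $\FF_2^t$ acts faithfully on the Riemann surface $\Gamma_\bc\backslash\HH$, and the Riemann--Hurwitz formula gives $g_\bc\equiv1\bmod2^{t-2}$. We shall let $t\to\infty$, so the genera that we construct have density zero.
\end{remark}

\section{Proof of results}\label{sec:proofs}

To apply Theorem \ref{thm:main}, we need many compatible pairs $(\br,P)$ for which the numbers $m(\br)(P+1)$ are at least $R$ apart.

\subsection{Random chains}
We choose a chain at random, one pair at a time, for $j=K,K-1,\dots,1$. At step $j$, sort the primes $r\in\cP_k$ not yet used according to the quadratic characters of $\pi_r$ modulo the primes in $S$ and modulo the $\pi_{r_i},\pi_{r_i'}$ with $i>j$. There are $2^{O(Kk)}$ classes. Select a largest class by some fixed rule; it has at least $Q2^{-O(Kk)}\ge4$ elements. Let $(r_j,r_j')$ be a uniformly random ordered pair of distinct elements of this class.

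The result is always a chain. Let $\mu(m)$ be the probability that $m(\br)=m$.

\begin{lemma}\label{lem:random}
For each $P\in\cP$ with $P>2Q$, the random chain is compatible with $P$ with probability at least $3^{-K}$. Moreover
\[
\sum_m\mu(m)^2\le\frac{R^{1/2}}{Y},\qquad\sum_{m,m'}\mu(m)\mu(m')\gcd(m,m')\le R^{1/2}.
\]
\end{lemma}

\begin{proof}
The quadratic character modulo $\pi_P$ splits a class of size $N\ge4$ into two parts. A random pair of distinct elements lies in a single part with probability at least $(N/2-1)/(N-1)\ge1/3$. This holds at each step, whatever the earlier choices, which proves the first claim.

Each chain has probability at most $2^{O(K^2k)}/Y$, so $\mu(m)\le2^{O(K^2k)}\tau_{2K}(m)/Y$. Put $M=9^KY$. Using $\tau\tau_{2K}^2\le\tau_{8K^2}$ and $\sum_{m\le M}\tau_j(m)\le M(1+\log M)^j$, we find that
\[
M\sum_m\tau(m)\mu(m)^2\le2^{O(K^2k)}\le R^{1/2},
\]
since $R\ge2^{Kk^2}$ and $K=o(k)$. This implies the first inequality. For the second, the Cauchy--Schwarz inequality bounds the sum by
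\[
\sum_ee\Bigl(\sum_{e\mid m}\mu(m)\Bigr)^2\le\sum_ee\cdot\frac Me\sum_{e\mid m}\mu(m)^2=M\sum_m\tau(m)\mu(m)^2.\qedhere
\]
\end{proof}

\subsection{Spacing of the areas}
We use the following standard upper bound sieve \cite[Chapter 2]{HR}. Let $a_1,a_2,b_1,b_2$ be integers with $E=|a_1a_2(a_1b_2-a_2b_1)|\neq0$. Then the number of integers $w$ in an interval of length $L\ge2$ for which $a_1w+b_1$ and $a_2w+b_2$ are both prime is
\begin{equation}\label{eq:sieve}
\ll\Bigl(\frac{E}{\varphi(E)}\Bigr)^2\frac{L}{(\log L)^2}.
\end{equation}

\begin{proposition}\label{prop:spacing}
Suppose that $Z\ge Y^3$ and $\log Z\le R^{1/2}$. Then there are at least $2^{-O(K)}YZ/R$ compatible pairs $(\br,P)$ with $Z<P\le2Z$ for which the numbers $m(\br)(P+1)$ are pairwise at least $R$ apart.
\end{proposition}

\begin{proof}
For an integer $i$, let $\nu_i$ be the expected number of $P\in\cP\cap(Z,2Z]$ such that the random chain $\br$ is compatible with $P$ and $iR\le m(\br)(P+1)<(i+1)R$. By Lemma \ref{lem:random},
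\begin{equation}\label{eq:first}
\sum_i\nu_i\gg3^{-K}\frac{Z}{\log Z}.
\end{equation}
Dropping the compatibility condition, we also have
\[
\sum_i\nu_i^2\le\sum_{m,m'}\mu(m)\mu(m')N(m,m'),
\]
where $N(m,m')$ counts pairs of primes $P,P'\in(Z,2Z]$ with
\[
|m(P+1)-m'(P'+1)|<R.
\]

Fix $m,m'\in[Y,9^KY]$ and let $e=\gcd(m,m')$. The integer $h=mP-m'P'$ is a multiple of $e$ within distance $R$ of $m'-m$, so it takes at most $2R/e+1$ values. If $h=0$, then $P=P'$ and $m=m'$, because $Z>9^KY$. For a given $h\neq0$, the solutions have the form
\[
P=P_0+\frac{m'}{e}w,\qquad P'=P_0'+\frac{m}{e}w,
\]
with $w$ in an interval of length $L=Ze/m'\ge Z^{1/2}$. In \eqref{eq:sieve} we have $E=mm'|h|/e^3\le Y^4$, so there are $\ll Ze\log Y/(Y(\log Z)^2)$ solutions in primes. Hence
\[
N(m,m')\ll\mathbf{1}_{m=m'}\frac{Z}{\log Z}+(R+e)\frac{Z\log Y}{Y(\log Z)^2}.
\]
Lemma \ref{lem:random} and the assumption $\log Z\le R^{1/2}$ now yield
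\begin{equation}\label{eq:second}
\sum_i\nu_i^2\ll\frac{RZ\log Y}{Y(\log Z)^2}.
\end{equation}
By \eqref{eq:first}, \eqref{eq:second} and the Cauchy--Schwarz inequality, $\nu_i\neq0$ for at least $2^{-O(K)}YZ/R$ values of $i$. At least half of these have the same parity, and we choose one compatible pair for each of those.
\end{proof}

\subsection{Proof of Theorem \ref{thm:genera}}
Given large $X$, let $k$ be the least integer $k\ge3$ with $B^K\ge(\log X)^2$. Then $Kk^2\asymp\log\log X$, so that
\begin{equation}\label{eq:k}
k^3\asymp\log\log X\cdot\log\log\log X.
\end{equation}
Put $Z=X/(\lambda BY)$. We have $1\le\lambda BY\le(\log X)^{O(1)}$, whence $Z\ge Y^3$ and $\log Z\le\log X\le R^{1/2}$.

Apply Theorem \ref{thm:main} to each pair supplied by Proposition \ref{prop:spacing}. Different pairs give disjoint sets of genera. Each genus obtained satisfies $2g-2\le\lambda\cdot9^KY\cdot3Z\le X$, so $g\le X$. The number of these genera is at least
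\[
2^{-O(K)}\frac{YZ}{R}B^K=\frac{2^{-O(K)}X}{\lambda B^22^{k(K+1)}}\ge2^{-O(k^2)}X.
\]
The theorem follows from \eqref{eq:k}. \qed

\subsection{Proof of Theorem \ref{thm:points}}
Write $\sqrt q=p^f$ with $p$ prime, and choose an odd integer $n\ge\max(f,3)$. By weak approximation and Krasner's lemma, there is a totally real field $F$ of degree $n$ with a prime $\fl$ of norm $p^f$. Apply Theorem \ref{thm:genera} and Proposition \ref{prop:ihara} to $F$ and $\fl$. \qed

\subsection{Proof of Theorem \ref{thm:area}}
For large $k$, choose $P\in\cP\cap(2Q,4Q]$. By Lemma \ref{lem:random} some chain is compatible with $P$. The corresponding groups $\Gamma_\bc$ all have the same area $V=Y2^{O(k^2)}$, and they have $B^K=Y^{1/2}2^{-kK}$ different genera. As $k^2=o(\log Y)$, this number is $V^{1/2-o(1)}$. \qed

\begin{thebibliography}{99}

\bibitem{BL} A.~R. Booker and M.~Lee, \emph{Dimensions of spaces of modular forms}, arXiv:2512.12546.

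\bibitem{Car} H.~Carayol, \emph{Sur la mauvaise r\'eduction des courbes de Shimura}, Compositio Math. \textbf{59} (1986), 151--230.

\bibitem{CWZ} J.~A. Csirik, J.~L. Wetherell and M.~E. Zieve, \emph{On the genera of $X_0(N)$}, arXiv:math/0006096.

\bibitem{DV} V.~G. Drinfeld and S.~G. Vl\u{a}du\c{t}, \emph{The number of points of an algebraic curve}, Funct. Anal. Appl. \textbf{17} (1983), 53--54.

\bibitem{EHKPWZ} N.~D. Elkies, E.~W. Howe, A.~Kresch, B.~Poonen, J.~L. Wetherell and M.~E. Zieve, \emph{Curves of every genus with many points, II: Asymptotically good families}, Duke Math. J. \textbf{122} (2004), 399--422.

\bibitem{HR} H.~Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, 1974.

\bibitem{Iha81} Y.~Ihara, \emph{Some remarks on the number of rational points of algebraic curves over finite fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 721--724.

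\bibitem{Iha99} Y.~Ihara, \emph{Shimura curves over finite fields and their rational points}, Contemp. Math. \textbf{245} (1999), 15--23.

\bibitem{KM} N.~M. Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Princeton University Press, 1985.

\bibitem{Lub} A.~Lubotzky, \emph{Subgroup growth and congruence subgroups}, Invent. Math. \textbf{119} (1995), 267--295.

\bibitem{Mor} Y.~Morita, \emph{Reduction modulo $\mathfrak{P}$ of Shimura curves}, Hokkaido Math. J. \textbf{10} (1981), 209--238.

\bibitem{Rom} N.~P. Romanoff, \emph{\"Uber einige S\"atze der additiven Zahlentheorie}, Math. Ann. \textbf{109} (1934), 668--678.

\bibitem{Ser} J.-P. Serre, \emph{Nombres de points des courbes alg\'ebriques sur $\FF_q$}, S\'em. Th\'eor. Nombres Bordeaux (1982--1983), exp.~22.

\bibitem{Sta} H.~M. Stark, \emph{Some effective cases of the Brauer--Siegel theorem}, Invent. Math. \textbf{23} (1974), 135--152.

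\bibitem{TVZ} M.~A. Tsfasman, S.~G. Vl\u{a}du\c{t} and Th.~Zink, \emph{Modular curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound}, Math. Nachr. \textbf{109} (1982), 21--28.

\bibitem{Voi} J.~Voight, \emph{Quaternion algebras}, Graduate Texts in Mathematics \textbf{288}, Springer, 2021.

\end{thebibliography}

\end{document}
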